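\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\CC}{\textnormal{C}}
\newcommand{\dH}{d^{\textnormal{H}}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}

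\title{\textbf{Network Decoding over Large Alphabets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 1-shot capacity of networks in which an adversary can corrupt up to $t$ edges from a prescribed set. For every 2-level network with one terminal, every set of vulnerable edges and every $t$, we prove that the largest unambiguous code over an alphabet of size $q$ has $\Theta(q^\kappa)$ codewords, where $\kappa$ is the value of the Generalized Network Singleton Bound. The capacity is therefore $\kappa-O(1/\log q)$, and this error term is best possible. We then turn to the two families of Beemer, K\i l\i\c{c} and Ravagnani whose capacities have remained open. For Family~A the optimal code size is $(1+o(1))\,q^t/(\lfloor t/2\rfloor+1)$, and we find it exactly for $t=2$ and large~$q$. For Family~B it is $q^s-\Theta(q^{s-1/s})$. Finally, we show that with three levels, or with several terminals, the gap to the Singleton Bound can stay bounded away from zero over all alphabets.
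\end{abstract}

\section*{Introduction}

When an adversary can corrupt any $t$ edges of a multicast network, the capacity over a large field is given by a cut-set bound of Singleton type~\cite{YC}. Much less is known when only some of the edges are vulnerable. In full generality the problem is as hard as multiple-unicast network coding~\cite{HHLK}, so one looks for classes of networks on which it can be solved.

Building on~\cite{RK,BR}, Beemer, K\i l\i\c{c} and Ravagnani~\cite{BKR} singled out the \textit{simple 2-level networks}, in which one source reaches one terminal through a single layer of intermediate nodes. They introduced five families of such networks, named A to E. Their central finding is that the Generalized Network Singleton Bound is not attained by Families A, B and E over any alphabet, and their Double-Cut-Set Bound carries results of this kind to larger networks. The size of the gap was left open. For instance, their results place the capacity of the $t$-th member of Family~A, for $t\ge2$, only in the interval $[1,t)$.

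Later work has dealt with particular families. Kurz~\cite{Kurz} recast Family~B as a covering problem and obtained bounds and exact values for small alphabets. Cotardo, Matthews, Ravagnani and Shapiro~\cite{CMRS} studied repeated uses of several of the networks. Hojny, K\i l\i\c{c}, Kurz and Ravagnani~\cite{HKKR} computed the capacity of Family~E, improved two of Kurz's lower bounds, and gave partial results for a generalization of Family~B. To our knowledge, even the limits of the capacities of Families A and B over large alphabets have not been determined.

In this paper we find the limit for \textit{all} simple 2-level networks, with an arbitrary set of vulnerable edges on both levels. Write $M$ for the largest size of an unambiguous code over an alphabet of size $q$, and $\kappa$ for the value of the Singleton Bound. Our main result, Theorem~\ref{thm:main}, is that
\[
(q/\gamma)^{\kappa}\le M\le q^{\kappa},
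\]
where $\gamma$ depends only on the network. In our scheme each intermediate node decodes tentatively, and possibly wrongly, and attaches a description of the syndromes it has seen. The size of this description does not grow with $q$. For Families A and B we obtain the finer results in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Network & From~\cite{BKR}, over large fields & This paper, as $q\to\infty$\\
\hline\hline
$\mathfrak A_t$, $t\ge2$ & $q\le M<q^t$ & $M=(1+o(1))\,q^t/(\lfloor t/2\rfloor+1)$\\
\hline
$\mathfrak A_2$ & $q\le M<q^2$ & exact value (Theorem~\ref{thm:A2})\\
\hline
$\mathfrak B_s$, $s\ge2$ & $q^{s-1}\le M<q^s$ & $M=q^s-\Theta(q^{s-1/s})$\\
\hline
\end{tabular}
\caption{The largest size $M$ of an unambiguous code for Families A and B.\label{tab}}
\end{table}

Two ingredients of our schemes have clear precedents. Intermediate nodes that report the outcome of checks at negligible rate are used by Kim, Ho, Effros and Avestimehr~\cite{KHEA} and by Kosut, Tong and Tse~\cite{KTT}. Locating errors in an interleaved code from the span of its syndromes goes back to Metzner and Kapturowski~\cite{MK}.

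Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:main} proves the main result. Sections~\ref{sec:A} and~\ref{sec:B} treat Families A and B. In Section~\ref{sec:beyond} we show that the main result extends neither to three levels nor to several terminals. There we also point out that the cut-set bounds stated in~\cite{BKR} for arbitrary networks need a hypothesis on the cut. Section~\ref{sec:open} lists what remains open.

\section{Problem Statement and Motivation}
\label{sec:problem}

We use the model of~\cite{BKR}. A \textbf{network} $\mN$ is a finite directed acyclic multigraph with edge set $\mE$, a source $S$ and a non-empty set of terminals. The other vertices are the \textbf{intermediate nodes}. Each edge carries one symbol of an alphabet $\mA$ of size $q\ge2$, which need not be a prime power. A \textbf{network code} assigns to each intermediate node $V$ an arbitrary function from the symbols on its incoming edges $\inn(V)$ to the symbols on its outgoing edges $\out(V)$. The source emits a word of an \textbf{outer code} $\mC\subseteq\mA^{|\out(S)|}$. An omniscient adversary replaces the symbols on at most $t$ edges of a fixed set $\mU\subseteq\mE$.

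\begin{definition}
An outer code is \textbf{unambiguous} for a network code if no terminal can receive the same vector from two different codewords. We let $M(\mN,q,\mU,t)$ be the largest size of an outer code that is unambiguous for some network code. The (\textbf{1-shot}) \textbf{capacity} is
$\CC_1(\mN,\mA,\mU,t)=\log_q M(\mN,q,\mU,t)$.
\end{definition}

\begin{notation}
We write $[n]=\{1,\dots,n\}$, $(x)_+=\max\{0,x\}$ and $\mU_S=\out(S)$. The Hamming distance is $\dH$. Asymptotic notation refers to $q\to\infty$ with the network fixed. The \textbf{Singleton value} is
\[
\kappa(\mN,\mU,t)=\min_T\,\min_{\mE'}\Big(|\mE'\setminus\mU|+\big(|\mE'\cap\mU|-2t\big)_+\Big),
\]
where $T$ ranges over the terminals and $\mE'$ over the edge-cuts between $S$ and $T$. Equivalently, it is the smallest min-cut that can be obtained by deleting at most $2t$ edges of $\mU$.
\end{notation}

The \textbf{simple 2-level network} $([a_1,\dots,a_n],[b_1,\dots,b_n])$ has one terminal $T$ and intermediate nodes $V_1,\dots,V_n$, with $a_i\ge1$ edges from $S$ to $V_i$ and $b_i\ge1$ edges from $V_i$ to $T$. A set of edges is a cut exactly when it contains $\inn(V_i)$ or $\out(V_i)$ for each $i$. Hence for these networks
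\begin{equation}\label{eq:kappa}
\kappa(\mN,\mU,t)=\min_{\mW\subseteq\mU,\ |\mW|\le2t}\ \sum_{i=1}^n\min\big\{|\inn(V_i)\setminus\mW|,\ |\out(V_i)\setminus\mW|\big\}.
\end{equation}

The next statement is the Generalized Network Singleton Bound for simple 2-level networks. We include the proof in view of Example~\ref{ex:feedback}.

\begin{proposition}[see \cite{RK,BKR}]\label{prop:singleton}
If $\mN$ is a simple 2-level network and $\kappa=\kappa(\mN,\mU,t)$, then $M(\mN,q,\mU,t)\le q^{\kappa}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:kappa} there are a cut $\mE'$, made of exactly one of $\inn(V_i)$ and $\out(V_i)$ for each $i$, and disjoint sets $\mW_1,\mW_2\subseteq\mE'\cap\mU$ of size at most $t$, such that $\mE'\setminus(\mW_1\cup\mW_2)$ has $\kappa$ edges. If $|\mC|>q^\kappa$, then two codewords $x\ne y$ induce the same error-free values on these $\kappa$ edges. When $x$ is sent, let the adversary put on $\mW_1$ the values induced by $y$. When $y$ is sent, let it put on $\mW_2$ the values induced by $x$. No edge of $\mE'$ lies downstream of another, so $\mE'$ carries the same values in both cases. Therefore so does $\inn(T)$.
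\end{proof}

\begin{example}
Family~A consists of the networks $\mathfrak A_t=([t,2t],[t,t])$, with $t$ errors on $\mU_S$. Here $\kappa=t$, which suggests a $[3t,t,2t+1]$ MDS code as the outer code. The node $V_2$ then sees a code of minimum distance $t+1$, so it cannot correct $t$ errors. It cannot forward its $2t$ symbols either. The general lower bound~\cite[Theorem~6.2]{BKR} combines these two operations and gives $0$. The scheme of~\cite[Theorem~6.8]{BKR} for the subnetwork $([t,t+1],[t,t])$ gives rate $1$ when $t\ge2$. We will see that the capacity tends to $t$.
\end{example}

\section{Simple 2-Level Networks: The Asymptotic Capacity}
\label{sec:main}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
For every simple 2-level network $\mN$ there is a constant $\gamma$ with the following property. For all $\mU\subseteq\mE$, all $t\ge0$ and every alphabet $\mA$ of size $q$, the Singleton value $\kappa=\kappa(\mN,\mU,t)$ satisfies
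\[
(q/\gamma)^\kappa\le M(\mN,q,\mU,t)\le q^\kappa.
\]
In particular, $\CC_1(\mN,\mA,\mU,t)=\kappa-O(1/\log q)$.
\end{theorem}

\begin{remark}
The error term cannot be improved in general. A constant factor in the code size is lost for Family~E with $t\ge2$ by~\cite{HKKR}, and for Family~A with $t\ge2$ by Theorem~\ref{thm:A} below.

The theorem also applies to a fixed alphabet. Suppose that the network is used $i$ times, that the adversary keeps to the same edges (cf.~\cite[Scenario~A.1]{CMRS}), and that the nodes may process the $i$ rounds jointly. This is one use over the alphabet $\mA^i$, so the best rate per round is $\kappa-O(1/i)$.
\end{remark}

\subsection{Syndrome Histories}

We begin with the information that a node will attach to its output.

\begin{definition}
The \textbf{history} of a finite sequence is the list of its distinct terms, in order of first appearance.
\end{definition}

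For example, $(0,0,2,0,1,2)$ has history $(0,2,1)$. The number of possible histories of sequences in a given finite set is bounded independently of their length.

The next lemma is the key step. A vector of the form $A\sigma-B\sigma'$, with $\sigma,\sigma'\in W$, can range over a space of dimension $2\dim W$. Equality of histories halves this dimension at the first index where the vector is non-zero. The subspaces $W_1,W_2$ in the proof are familiar from the theory of matrix pencils~\cite{Wong}.

\begin{lemma}\label{lem:pencil}
Let $A,B:W\to Z$ be linear maps of finite-dimensional vector spaces. There are three subspaces of $Z$, each of dimension at most $\dim W$, with the following property. If $(\sigma_1,\dots,\sigma_m)$ and $(\sigma'_1,\dots,\sigma'_m)$ are sequences in $W$ with the same history, $r\in[m]$, and $A\sigma_j=B\sigma'_j$ for all $j<r$, then $A\sigma_r-B\sigma'_r$ lies in one of the three subspaces.
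\end{lemma}

\begin{proof}
Let $W_1$ be the sum of all subspaces $L\subseteq W$ with $AL\subseteq BL$, so that $AW_1\subseteq BW_1$. Define $W_2$ in the same way with $A$ and $B$ exchanged. We take
\[
Z_0=(A-B)W,\qquad Z_1=AW+BW_1,\qquad Z_2=BW+AW_2.
\]
The map $A$ induces a surjection $W/W_1\to Z_1/BW_1$. Hence $\dim Z_1\le\dim(W/W_1)+\dim BW_1\le\dim W$. The same holds for $Z_2$, and clearly for $Z_0$.

The sets $P=\{\sigma_j:j<r\}$ and $P'=\{\sigma'_j:j<r\}$ are initial segments of the common history, so one contains the other. Suppose that $P'\subseteq P$ and $\sigma'_r\in P$. Then $A\langle P\rangle=B\langle P'\rangle\subseteq B\langle P\rangle$. It follows that $\sigma'_r\in\langle P\rangle\subseteq W_1$ and $A\sigma_r-B\sigma'_r\in Z_1$. Symmetrically, if $P\subseteq P'$ and $\sigma_r\in P'$, then $A\sigma_r-B\sigma'_r\in Z_2$.

Now $\sigma'_r$ either lies in $P'$ or is the term of the history that comes right after $P'$, and likewise for $\sigma_r$ and $P$. So the first case above applies if $P'\subsetneq P$, and the second applies if $P\subsetneq P'$. If $P=P'$ and neither case applies, then $\sigma_r$ and $\sigma'_r$ both equal the term right after $P$. In that case $A\sigma_r-B\sigma'_r\in Z_0$.
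\end{proof}

\subsection{Decoding at an Intermediate Node}

\begin{notation}\label{not:H}
Let $\F$ be a finite field and $0\le\rho<a$. Let $H\in\F^{\rho\times a}$ be a matrix any $\rho$ of whose columns are independent, and let $X=\ker H$. For $I\subseteq[a]$, let $H_I$ be the span of the columns indexed by $I$, and let $X(I)$ be the space of words of $X$ supported in $I$. Then
\begin{equation}\label{eq:dims}
\dim H_I=\min\{|I|,\rho\},\qquad \dim X(I)=(|I|-\rho)_+.
\end{equation}
For $|I|\le\rho$, let $E_I:H_I\to\F^a$ be the linear map that sends $\sigma$ to the unique vector $e$ supported in $I$ with $He=\sigma$. We say that $I$ \textbf{explains} a set of syndromes if that set lies in $H_I$. An explaining set that is minimal under inclusion has size at most $\rho$.
\end{notation}

Fix an intermediate node with $a$ incoming and $b$ outgoing edges. Let $\mU_\inn\subseteq[a]$ and $\mU_\out\subseteq[b]$ index the vulnerable ones. Put
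\[
d=\min\{a,b\},\qquad \rho=a-d,\qquad \tau=b-d,
\]
and define the \textbf{loss function} of the node by
\begin{equation}\label{eq:loss}
\lambda(w)=\max\big\{0,\ \min\{w,|\mU_\inn|\}-\rho,\ \min\{w,|\mU_\out|\}-\tau\big\}.
\end{equation}

Let $|\F|\ge\max\{a,b\}$ and choose $H$ as in Notation~\ref{not:H}, so that $\dim X=d$. Choose an injective linear map $G:X\to\F^b$ whose image is an MDS code. For $O\subseteq[b]$, the space
\[
X[O]=\{x\in X: Gx\text{ is supported in }O\}
\]
has dimension $(|O|-\tau)_+$. After composing $G$ with an automorphism of $X$, we may assume that
\begin{equation}\label{eq:nested}
\text{one of the spaces $X(\mU_\inn)$ and $X[\mU_\out]$ contains the other.}
\end{equation}

\begin{definition}\label{def:decoder}
The \textbf{history decoder} of depth $m$ reads an element of $\F^m$ on each incoming edge, and views its input as $m$ words $z_1,\dots,z_m\in\F^a$. It proceeds as follows.
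\begin{enumerate}
\item It computes the history of the syndromes $(Hz_1,\dots,Hz_m)$.
\item It selects a set $J\subseteq\mU_\inn$ of least size that explains all these syndromes, by a rule that depends only on the history.
\item It computes $\hat z_j=z_j-E_JHz_j\in X$ for $j\in[m]$.
\item On its $\ell$-th outgoing edge it sends the $\ell$-th coordinates of $G\hat z_1,\dots,G\hat z_m$, together with the history.
\end{enumerate}
If no set $J$ exists, the output is arbitrary. This does not happen when the source sends words of~$X$.
\end{definition}

The words $\hat z_j$ need not be the transmitted ones. The next lemma bounds the resulting ambiguity.

\begin{lemma}\label{lem:local}
Let $I,I'\subseteq\mU_\inn$, $O\subseteq\mU_\out$ and $w=|I|+|I'|+|O|$. There is a family $\mY(I,I',O)$ of at most $3\cdot2^a$ subspaces of $X$, each of dimension at most $\lambda(w)$, such that the following holds for all $m$ and all $r\in[m]$. Let $x_j,x'_j\in X$ and $z_j,z'_j\in\F^a$, for $j\in[m]$, and suppose that:
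\begin{enumerate}
\item every $z_j-x_j$ is supported in $I$, and every $z'_j-x'_j$ is supported in $I'$;
\item the outputs of the history decoder on $(z_j)$ and on $(z'_j)$ agree on all edges outside $O$;
\item $x_j=x'_j$ for all $j<r$.
\end{enumerate}
Then $x'_r-x_r$ lies in a member of $\mY(I,I',O)$.
\end{lemma}

\begin{proof}
If $O=[b]$, then $\lambda(w)\ge b-\tau=d$ and we take the family $\{X\}$. Otherwise some edge carries the same output in both cases. The syndromes $\sigma_j=Hz_j$ and $\sigma'_j=Hz'_j$ then have the same history, and the decoder selects the same set $J$. Both $I$ and $I'$ explain these syndromes, so $|J|\le\min\{|I|,|I'|,\rho\}$. Moreover, $\hat z_j-\hat z'_j\in X[O]$ for all $j$. Writing $e_j=z_j-x_j$ and $e'_j=z'_j-x'_j$, we obtain
\begin{equation}\label{eq:diff}
x'_j-x_j\equiv(e_j-E_J\sigma_j)-(e'_j-E_J\sigma'_j)\pmod{X[O]}.
\end{equation}

Put $\alpha=(|I|+|I'|-\rho)_+$ and $\beta=(|O|-\tau)_+$. For each of the at most $2^a$ possible sets $J$, we construct at most three subspaces $Y$, depending only on $(I,I',O,J)$, such that one of them contains $x'_r-x_r$ and each satisfies
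\begin{equation}\label{eq:Y}
\dim Y\le\alpha+\beta,\qquad Y\subseteq X(\mU_\inn)+X[O].
\end{equation}

\underline{Case 1}: $|I\cup I'|\le\rho$. Since the histories agree, $\sigma'_r=\sigma_\ell$ for some $\ell$. Then $e'_r-e_\ell\in X(I\cup I')=\{0\}$, so $e'_r$ is supported in $I$. By~\eqref{eq:diff}, the vector $x'_r-x_r$ lies in $Y=X(I\cup J)+X[O]$. This space satisfies~\eqref{eq:Y} because $|J|\le|I'|$.

\underline{Case 2}: $|I\cup I'|>\rho$. Let
\[
W=H_I\cap H_{I'}\cap H_J,\qquad Q=X(I)+X(I')+X[O].
\]
All the $\sigma_j$ and $\sigma'_j$ lie in $W$. Since $H_I+H_{I'}=\F^\rho$, Equation~\eqref{eq:dims} gives
\[
\dim W+\dim Q\le(\dim H_I+\dim H_{I'}-\rho)+\dim X(I)+\dim X(I')+\beta=\alpha+\beta.
\]
Define $A:W\to X/Q$ by $A\sigma=e-E_J\sigma+Q$, where $e$ is any vector supported in $I$ with $He=\sigma$. This is a well-defined linear map because $X(I)\subseteq Q$. Define $B$ in the same way using $I'$. By~\eqref{eq:diff},
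\[
A\sigma_j-B\sigma'_j=x'_j-x_j+Q\qquad\text{for all }j,
\]
and this vanishes for $j<r$. Take the preimages in $X$ of the three subspaces $Z_0,Z_1,Z_2\subseteq AW+BW$ from Lemma~\ref{lem:pencil}. One of them contains $x'_r-x_r$. Each has dimension at most $\dim W+\dim Q$, and each lies in $X(\mU_\inn)+X[O]$ because $I,I',J\subseteq\mU_\inn$. So~\eqref{eq:Y} holds.

It remains to deduce $\dim Y\le\lambda(w)$ from~\eqref{eq:Y}. If $\alpha=0$, then $\dim Y\le\beta\le\lambda(w)$. If $\beta=0$, then $Y\subseteq X(\mU_\inn)$, so $\dim Y\le(\min\{w,|\mU_\inn|\}-\rho)_+\le\lambda(w)$. If $\alpha,\beta>0$, then $\dim Y\le w-\rho-\tau$, while~\eqref{eq:nested} gives $\dim Y\le\max\{|\mU_\inn|-\rho,\,|\mU_\out|-\tau\}$. These two bounds together imply $\dim Y\le\lambda(w)$.
\end{proof}

\subsection{The Outer Code}

The subspaces in Lemma~\ref{lem:local} do not depend on the depth $m$, and their number is bounded independently of the field. One linear code over one fixed field can therefore avoid all of them.

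\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:singleton}. For the lower bound, write $\mN=([a_1,\dots,a_n],[b_1,\dots,b_n])$, fix a prime
\[
k>\prod_{i=1}^n\big(3\cdot8^{a_i}\,2^{b_i}\big),
\]
and let $\F=\F_k$. Apply the previous subsection to each $V_i$, and mark the resulting objects with the index $i$. Let $X^*=X_1\times\dots\times X_n$ and $d^*=\dim X^*=\sum_id_i$.

We first claim that
\begin{equation}\label{eq:total}
\sum_{i=1}^n\lambda_i(w_i)\le d^*-\kappa\qquad\text{whenever }\sum_{i=1}^nw_i\le2t.
\end{equation}
According to which term attains the maximum in~\eqref{eq:loss}, let $\mW_i$ be empty, or a set of $\min\{w_i,|\mU_{\inn,i}|\}$ vulnerable edges entering $V_i$, or a set of $\min\{w_i,|\mU_{\out,i}|\}$ vulnerable edges leaving $V_i$. In each case
$\min\{|\inn(V_i)\setminus\mW_i|,|\out(V_i)\setminus\mW_i|\}\le d_i-\lambda_i(w_i)$.
Taking $\mW=\bigcup_i\mW_i$ in~\eqref{eq:kappa} proves the claim.

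Call a subspace $Y_1\times\dots\times Y_n$ of $X^*$ \textit{forbidden} if $Y_i\in\mY_i(I_i,I'_i,O_i)$ for some sets with $\sum_i(|I_i|+|I'_i|+|O_i|)\le2t$. There are fewer than $k$ forbidden subspaces, and by~\eqref{eq:total} each has dimension at most $d^*-\kappa$. Hence there is a subspace $D\subseteq X^*$ of dimension $\kappa$ that meets every forbidden subspace only in $0$. Indeed, if $D_0$ has this property and $\dim D_0<\kappa$, then the spaces $D_0+Y$, with $Y$ forbidden, are proper. Fewer than $k$ proper subspaces cannot cover $X^*$, and any vector outside their union can be added to $D_0$.

Let $L$ be an upper bound for the number of histories of sequences in $\F^{\rho_i}$, for all $i$, and set $\gamma=kL$. This number depends only on $\mN$. If $q<\gamma$ there is nothing to prove. Otherwise let $m\ge1$ be the largest integer with $k^mL\le q$, and identify $\F^m\times[L]$ with a subset of $\mA$. The source chooses $(x_1,\dots,x_m)\in D^m$. It sends the $X_i$-components of these $m$ vectors to $V_i$, one coordinate per edge, with a fixed element of $[L]$ appended. Each node reads the $\F^m$-part of every incoming symbol, reading $0$ if the symbol lies outside $\F^m\times[L]$. It then applies its history decoder, using the factor $[L]$ for the history.

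Suppose that distinct elements $(x_j)$ and $(x'_j)$ of $D^m$ lead to the same vector at $T$. Let $I_i$ and $I'_i$ be the sets of edges into $V_i$ that are corrupted in the two transmissions. Let $O_i$ be the set of edges out of $V_i$ that are corrupted in at least one of them. The sizes of all these sets add up to at most $2t$. Let $r$ be the least index with $x_r\ne x'_r$. Lemma~\ref{lem:local} applies at every node with this same $r$, so $x'_r-x_r$ lies in a forbidden subspace. It is also a non-zero vector of $D$, a contradiction. The code is therefore unambiguous, and its size is $k^{m\kappa}\ge(q/\gamma)^\kappa$.
\end{proof}

\section{The Capacity of Family A}
\label{sec:A}

Theorem~\ref{thm:main} determines the optimal code size up to a constant factor. In this section we find that factor for $\mathfrak A_t=([t,2t],[t,t])$. It is the same as the one found for Family~E in~\cite{HKKR}, and our upper bound adapts the count of output states made there. The idea of reporting the distance to the nearest codeword is used for repetition codes in~\cite{BKR,HKKR}. The new difficulty is to handle the words beyond the unique decoding radius with a negligible number of outputs.

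\begin{theorem}\label{thm:A}
Let $t\ge1$ and $h=\lfloor t/2\rfloor$. We have
\[
(1-o(1))\,\frac{q^t}{h+1}\ \le\ M(\mathfrak A_t,q,\mU_S,t)\ \le\ \frac{q^t+hq^{t-1}}{h+1}.
\]
\end{theorem}

We write codewords as $(x,u)$, where $x$ is sent to $V_1$ and $u$ to $V_2$, and we let $\mF_2$ be the function of $V_2$.

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:A}]
Let $(x,u)$ and $(y,v)$ be distinct words of an unambiguous code $\mC$. Then
\begin{equation}\label{eq:sepA}
\dH(z,u)+\dH(z',v)\le t\quad\Longrightarrow\quad\mF_2(z)\ne\mF_2(z').
\end{equation}
Indeed, after changing $u$ into $z$ and $v$ into $z'$, the adversary has at least $t$ errors left over the two transmissions. These suffice to make the inputs of $V_1$ equal.

By~\eqref{eq:sepA} we have $\dH(u,v)\ge t+1$, and the images under $\mF_2$ of the balls of radius $h$ around $u$ and $v$ are disjoint. Call $(x,u)$ \textit{isolated} if $\dH(u,v)\ge t+2$ for every other codeword $(y,v)$. If $(x,u)$ is not isolated, take a shortest path $u=z_0,z_1,\dots,z_{t+1}=v$ to the second part of another codeword. For $j<\ell$ we have $\dH(z_j,u)+\dH(z_\ell,v)\le t$. Hence $\mF_2(z_0),\dots,\mF_2(z_h)$ are distinct. If $i$ codewords are isolated, it follows that
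\begin{equation}\label{eq:countA}
(h+1)(|\mC|-i)+i\le q^t.
\end{equation}
The classical Singleton bound gives $i\le q^{t-1}$, and the result follows.
\end{proof}

\subsection{The Lower Bound}

We use Notation~\ref{not:H} with $a=2t$ and $\rho=t$, so that $\dim X=t$. We need an MDS code in sufficiently general position.

\begin{lemma}\label{lem:generic}
Over every sufficiently large finite field $\F$ there are a matrix $H$ as in Notation~\ref{not:H} and a linear map $\varphi:X\to\F^t$ with the following properties.
\begin{enumerate}
\item[(P1)] If $h<e<t$ and $I,I',J\subseteq[2t]$ have size $e$, with $I\ne I'$ and $(I\cup I')\cap J=\emptyset$, then $\dim(H_I\cap H_{I'}\cap H_J)<2e-t$.
\item[(P2)] Let $I,I'\subseteq[2t]$ and $Y=X(I)+X(I')$. If $y\in Y$ and $\varphi(y)$ has at least $\dim Y$ zero coordinates, then $y=0$. In particular, $\varphi$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
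We show that each requirement follows from the non-vanishing of a non-zero polynomial. The number and the degrees of these polynomials are bounded in terms of $t$, so over a large field they can all be made non-zero at once. For the independence of any $t$ columns of $H$ we use the maximal minors.

For (P1), let $H|_I$ be the submatrix with columns in $I$. When $H|_I$, $H|_{I'}$ and $H|_J$ have full column rank, the triple intersection is isomorphic to the kernel of
\[
\begin{pmatrix}H|_J&-H|_I&0\\ H|_J&0&-H|_{I'}\end{pmatrix}.
\]
Let $\varepsilon_1,\dots,\varepsilon_t$ be the standard basis. The hypotheses allow us to specialize the columns in $I$ to $\varepsilon_1,\dots,\varepsilon_e$, those in $I'$ to $\varepsilon_1,\dots,\varepsilon_{e-1},\varepsilon_{e+1}$, and those in $J$ to $\varepsilon_{t-e+1},\dots,\varepsilon_t$, in suitable orders. The kernel then has dimension $2e-t-1$. So some minor of order $e+t+1$ is a non-zero polynomial in the entries of $H$, and its non-vanishing gives (P1).

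Once $H$ is fixed, (P2) asks that any $\dim Y$ coordinates of $\varphi$ be independent on $Y$. Each such condition is the non-vanishing of a determinant, which is a non-zero polynomial in the coefficients of $\varphi$.
\end{proof}

Fix $H$ and $\varphi$ as in the lemma, with $|\F|>8^t$. For each subspace $\Sigma\subseteq\F^t$, fix a set $J(\Sigma)\subseteq[2t]$ of least size that explains $\Sigma$. The next lemma lets $V_2$ discard one dimension when $h<|J(\Sigma)|<t$.

\begin{lemma}\label{lem:c}
Let $J=J(\Sigma)$ and $e=|J|$, and suppose that $h<e<t$. There is a non-zero $c_\Sigma\in X$ such that the following holds for every $I$ that explains $\Sigma$ and has $|I|\le t$. If $y\in(E_I-E_J)\Sigma+\langle c_\Sigma\rangle$ and $\varphi(y)$ has at least $2|I|-t$ zero coordinates, then $y=0$.
\end{lemma}

\begin{proof}
For $I$ as in the statement, put $D_I=(E_I-E_J)\Sigma\subseteq X(I\cup J)$ and $r_I=2|I|-t$. Since $|I|\ge e>t/2$, we have $r_I\ge1$ and
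\begin{equation}\label{eq:tight}
\dim X(I\cup J)\le r_I,\quad\text{with equality only if $|I|=e$ and $I\cap J=\emptyset$.}
\end{equation}

\underline{Case 1}: $\dim D_I<r_I$ for all $I$. For $R\subseteq[t]$, let $N_R$ be the space of $y\in X$ such that $\varphi(y)$ vanishes on $R$. It has dimension $t-|R|$. The spaces $D_I+N_R$ with $|R|=r_I$ are proper subspaces of $X$, and there are at most $8^t$ of them. Choose $c_\Sigma$ outside their union. Then $(D_I+\langle c_\Sigma\rangle)\cap N_R=D_I\cap N_R$, which is zero by~\eqref{eq:tight} and (P2).

\underline{Case 2}: $\dim D_{I_0}=r_{I_0}$ for some $I_0$. Then $|I_0|=e$, $I_0\cap J=\emptyset$ and $\dim\Sigma\ge2e-t$. Choose $B\subseteq I_0\cup J$ of size $t+1$, and let $c_\Sigma$ span $X(B)$. By (P2), it is enough to show that $X(I\cup J)+X(B)$ has dimension at most $r_I$ for every $I$. For $I=I_0$ this space is $X(I_0\cup J)$. For $I\ne I_0$, equality in~\eqref{eq:tight} would contradict (P1), because $\Sigma\subseteq H_I\cap H_{I_0}\cap H_J$. So $\dim X(I\cup J)\le r_I-1$, as needed.
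\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}]
Let $m=2t^2+1$, and let $k$ be the largest prime with
\begin{equation}\label{eq:budget}
(h+1)k^{mt}+1+2^mk^{mt-1}\le q^t.
\end{equation}
The ratio of consecutive primes tends to $1$, so $k^{mt}=(1-o(1))q^t/(h+1)$. For large $q$ the two lemmas apply to $\F=\F_k$. Identify $\F^m$ with a subset of $\mA$.

The source chooses $(u_1,\dots,u_m)\in X^m$, and sends $\varphi(u_1),\dots,\varphi(u_m)$ to $V_1$ and $u_1,\dots,u_m$ to $V_2$. The node $V_1$ forwards. The node $V_2$ reads symbols outside $\F^m$ as $0$ and obtains $z_1,\dots,z_m\in\F^{2t}$. It computes
\[
\Sigma=\langle Hz_1,\dots,Hz_m\rangle,\qquad J=J(\Sigma),\qquad e=|J|,\qquad \hat z_j=z_j-E_JHz_j,
\]
and sends a message of one of three types.
\begin{enumerate}
\item If $e\le h$, it sends $e$ and $\hat z_1,\dots,\hat z_m$.
\item If $e=t$, it sends an alarm.
\item If $h<e<t$, it picks $K\subseteq[m]$ with $|K|\le t$ such that the $Hz_j$ with $j\in K$ span $\Sigma$. It sends $K$, the words $z_j$ for $j\in K$, and the cosets $\hat z_j+\langle c_\Sigma\rangle$ for all $j\in[m]$.
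\end{enumerate}
There are at most $2^mk^{2t^2}k^{(t-1)m}=2^mk^{mt-1}$ messages of the third type. By~\eqref{eq:budget}, all the messages can be encoded as distinct elements of $\mA^t$.

Suppose that $(u_j)$ and $(u'_j)$ lead to the same vector at $T$. We mark the objects of the second transmission with a prime. Let $I$ be the union of the supports of the errors $z_j-u_j$. Then $I$ explains $\Sigma$, so $e\le|I|\le t$ and $z_j-u_j=E_IHz_j$. The same holds for $I'$. At most $t-|I|$ and $t-|I'|$ edges into $V_1$ are corrupted in the two transmissions. Hence, for $y_j=u_j-u'_j$,
\begin{equation}\label{eq:zeros}
\varphi(y_j)\text{ has at least }(|I|+|I'|-t)_+\text{ zero coordinates.}
\end{equation}
We show that $y_j=0$ for all $j$.

For a message of the first type, $y_j\in X(I\cup J)+X(I'\cup J')$ and $|J|=|J'|=e$. This space has dimension at most
\[
(|I|+e-t)_++(|I'|+e-t)_+\le(|I|+|I'|-t)_+,
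\]
where we use $2e\le t$ if both summands are positive, and $e\le\min\{|I|,|I'|\}$ otherwise. So $y_j=0$ by~\eqref{eq:zeros} and (P2).

For an alarm, $|I|=|I'|=t$. Thus $\varphi(y_j)=0$ and $y_j=0$.

For a message of the third type, $z_j=z'_j$ for $j\in K$, so $\Sigma=\Sigma'$ and $J=J'$. For $j\in K$ we have $y_j\in X(I\cup I')$, hence $y_j=0$ by~\eqref{eq:zeros} and (P2). The errors with index in $K$ therefore coincide in the two transmissions. They span $E_I\Sigma$ and $E_{I'}\Sigma$, whose supports are $I$ and $I'$, so $I=I'$. For every $j$ we now have $\hat z_j=u_j+(E_I-E_J)Hz_j$, and likewise for $\hat z'_j$. It follows that $y_j\in(E_I-E_J)\Sigma+\langle c_\Sigma\rangle$, and $y_j=0$ by~\eqref{eq:zeros} and Lemma~\ref{lem:c}.

The code is thus unambiguous, and it has $k^{mt}$ words.
\end{proof}

\subsection{The Exact Value for \texorpdfstring{$t=2$}{t=2}}

Isolated codewords use fewer outputs of $V_2$ than the others. For $t=2$ the best number of them can be found exactly.

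\begin{theorem}\label{thm:A2}
Let $p$ be the least positive integer with $p(2p-1)\ge q(q-1)$. Then
\[
M(\mathfrak A_2,q,\mU_S,2)\le\left\lfloor\frac{q^2+q-p}{2}\right\rfloor,
\]
with equality for all sufficiently large $q$.
\end{theorem}

\begin{proof}
Let $\mC$ be unambiguous, with $i$ isolated words. By~\eqref{eq:countA} we have $2|\mC|\le q^2+i$, which gives the bound if $i\le q-p$. Otherwise $r=q-i$ satisfies $0\le r\le p-1$. An isolated word differs from every other codeword on all four edges into $V_2$. So the non-isolated words use at most $r$ symbols on each of these edges. Their second parts are at distance at least $3$, so there are at most $r^2$ of them. Thus $|\mC|\le q-r+r^2\le q-(p-1)+(p-1)^2$. The minimality of $p$ gives $2(p-1)^2-(p-1)\le q^2-q-1$, and hence $2|\mC|\le q^2+q-p$.

For the construction, note that $p\sim q/\sqrt2$. Four mutually orthogonal Latin squares exist for every sufficiently large order~\cite{CES}. Hence for large $q$ there is a code of length $6$, size $p^2$ and minimum distance $5$ over a subset $\mA_0\subseteq\mA$ of size $p$. Select $n=\lfloor(q^2-q+p)/2\rfloor\le p^2$ of its words and call them \textit{ordinary}. Add the $q-p$ constant words over $\mA\setminus\mA_0$. The resulting code $\mC$ has the required size and minimum distance $5$.

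Let $V_1$ forward, and define $\mF_2(z)$ as follows. Suppose first that $\dH(z,u)\le1$ for a codeword $(x,u)$, which is then unique. Put $\mF_2(z)=(u,\dH(z,u))$ if this codeword is ordinary, and $\mF_2(z)=(u,0)$ if it is not. For any other $z$, at most $\binom42=6$ codewords $(y,v)$ satisfy $\dH(z,v)=2$. For each of them, at most $2p$ ordinary words $(x,u)$ have $\dH(x,y)<2$. Since $n>12p$ for large $q$, some ordinary word $(x,u)$ has $\dH(x,y)=2$ for all of them, and we put $\mF_2(z)=(u,1)$. At most $2n+q-p\le q^2$ outputs are used.

If $\mF_2(z)=(u,0)$, then $z$ is at distance at least $3$ from the second part of every other codeword, so $(x,u)$ was sent. Suppose that $\mF_2(z)=(u,1)$. If $(x,u)$ was sent, then $z\ne u$, so $V_1$ delivers a word within distance $1$ of $x$. If another codeword $(y,v)$ was sent, then $\dH(z,v)=2$, so $V_1$ delivers $y$ itself, and $y$ determines the codeword. In this case $\dH(x,y)=2$, either by construction or because $\dH(u,v)\le3$. The terminal can therefore tell the two cases apart and decode.
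\end{proof}

\section{The Capacity of Family B}
\label{sec:B}

Family~B consists of the networks $\mathfrak B_s=([1,s+1],[1,s])$, with one error on $\mU_S$, and has $\kappa=s$. In~\cite[Remark~5.10]{BKR} the optimal code size was suggested to be $(q^s+q)/2-1$. Kurz~\cite{Kurz} found counterexamples over small alphabets. We show that for large $q$ almost all of the $q^s$ codewords can be kept, and we find the order of the loss.

\begin{theorem}\label{thm:B}
Let $s\ge2$ and $\Delta=q^s-M(\mathfrak B_s,q,\mU_S,1)$. Then $\Delta=\Theta(q^{s-1/s})$. Moreover,
\begin{equation}\label{eq:B}
\frac{q^{s-1}(q-1)}{q^{1/s}+s+1}\ \le\ \Delta\ \le\ \frac{q^{s-1}(q-1)}{q^{1/s}-1},
\end{equation}
where the first inequality holds for all $q$, and the second holds whenever $q$ is the $s$-th power of a prime power. Along these values of $q$ we thus have $\Delta=(1+o(1))\,q^{s-1/s}$.
\end{theorem}

Both directions start from the covering formulation of~\cite{Kurz}, whose relevant parts we rederive.

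\subsection{The Upper Bound}

We use the Loomis--Whitney inequality~\cite{LW}: for $Z\subseteq\mA^{s+1}$, the number $|Z|^s$ is at most the product of the sizes of the $s+1$ projections of $Z$ that delete one coordinate.

\begin{proof}[Proof of the first inequality in~\eqref{eq:B}]
Let $\mC$ be unambiguous of size $q^s-\Delta$. For distinct codewords $(x,u)$ and $(y,v)$ the following hold.
\begin{enumerate}
\item[(a)] If $\dH(z,v)\le1$, then $\mF_2(z)\ne\mF_2(u)$. Otherwise the corrupted words $(y,u)$ and $(y,z)$ would give the same output.
\item[(b)] If $\dH(z,u)\le1$, $\dH(z',v)\le1$ and $\mF_2(z)=\mF_2(z')$, then $x\ne y$.
\end{enumerate}
Let $\mC_2\subseteq\mA^{s+1}$ be the set of second parts of codewords. By (a), $\mC_2$ has minimum distance at least $2$ and $|\mF_2(\mC_2)|=|\mC_2|=|\mC|$. So in each of the $s+1$ directions, exactly $\Delta$ of the $q^s$ axis-parallel lines of $\mA^{s+1}$ miss $\mC_2$. Let $Z$ be the set of points outside $\mC_2$ all of whose $s+1$ lines meet $\mC_2$. Then
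\[
|Z|\ge q^{s+1}-q^s-(s+1)q\Delta.
\]
Each point of $Z$ is adjacent to at least two points of $\mC_2$. By (a), $\mF_2(Z)$ is disjoint from $\mF_2(\mC_2)$, so $\mF_2$ takes at most $\Delta$ values on $Z$.

Let $Z'\subseteq Z$ be a fiber of $\mF_2|_Z$, and fix a direction. The lines in this direction that meet $Z'$ contain distinct points of $\mC_2$. By (b), the corresponding codewords have distinct first coordinates, so there are at most $q$ such lines. The Loomis--Whitney inequality gives $|Z'|\le q^{1+1/s}$. Therefore
$\Delta\,q^{1+1/s}\ge q^{s+1}-q^s-(s+1)q\Delta$, which is the claim.
\end{proof}

\subsection{The Lower Bound}

The proof above suggests that the fibers of $\mF_2$ should be boxes with side about $q^{1/s}$.

\begin{definition}
Let $G$ be a finite abelian group. For $z\in G^{s+1}$, let $\sigma(z)$ be the sum of its coordinates, and let $z^{(j)}$ be obtained from $z$ by subtracting $\sigma(z)$ from the $j$-th coordinate. An \textbf{alarm scheme} on $G$ is a pair of maps $f:\ker\sigma\to G$ and $g:G^{s+1}\to\Gamma$ such that, for each $c\in\Gamma$, the map $f$ is injective on
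\[
\{z^{(j)}: g(z)=c,\ j\in[s+1]\}.
\]
The \textbf{cost} of the scheme is $|\Gamma|$.
\end{definition}

Working componentwise, alarm schemes on $G$ and $G'$ give an alarm scheme on $G\times G'$, and the costs multiply.

\begin{lemma}\label{lem:alarm}
If $|G|\le q$ and $G$ has an alarm scheme of cost $\nu$, then $M(\mathfrak B_s,q,\mU_S,1)\ge|G|^s-\nu$.
\end{lemma}

\begin{proof}
We may assume that $\nu<|G|^s$. Identify $G$ with a subset of $\mA$, choose $P\subseteq\ker\sigma$ of size $|G|^s-\nu$, and use the outer code $\{(f(u),u):u\in P\}$. The node $V_1$ forwards. The node $V_2$ reads symbols outside $G$ as $0$ and obtains $z\in G^{s+1}$. It sends $z$ if $z\in P$ and $g(z)$ otherwise, which takes at most $q^s$ distinct outputs. If $z\in P$, then $z=u$, since $\ker\sigma$ has minimum distance $2$. Otherwise the error occurred on an edge into $V_2$. Then $u=z^{(j)}$ for some $j$, and $f(u)$ arrives intact. The pair $(f(u),g(z))$ determines $u$.
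\end{proof}

We give two constructions. The first uses a parity check of a rank-metric code~\cite{Gab}. The second replaces subspaces by arithmetic progressions through Dirichlet's pigeonhole argument; coverings of this kind also appear in~\cite{CSW}.

\begin{lemma}\label{lem:schemes}
The following hold.
\begin{enumerate}
\item If $k$ is a prime power and $q=k^s$, then $\F_q$ has an alarm scheme of cost $q^{s-1}(q-1)/(k-1)$.
\item If $p\ge6^s$ is prime, then $\Z/p\Z$ has an alarm scheme of cost at most $c_s\,p^{s-1/s}$, where $c_s\ge1$ depends only on $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we consider $u=z^{(j)}$ and $v=(z')^{(j')}$ with $g(z)=g(z')$ and $f(u)=f(v)$. Since $u,v\in\ker\sigma$, it is enough to show that $u_i=v_i$ for $i\in[s]$.

For the first part, let $\alpha_1,\dots,\alpha_s$ be a basis of $\F_q$ over $\F_k$, and put $f(u)=\sum_{i=1}^s\alpha_iu_i$. Given $z$, choose a one-dimensional $\F_k$-subspace $L$ of $\F_q$ that contains $\sigma(z)$, and put
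\[
g(z)=(L,\ z_1+L,\ \dots,\ z_s+L).
\]
There are $\frac{q-1}{k-1}(q/k)^s=q^{s-1}(q-1)/(k-1)$ such tuples. If $L=\theta\F_k$, then $u_i-v_i=\theta\delta_i$ with $\delta_i\in\F_k$. The equation $\theta\sum_i\alpha_i\delta_i=0$ forces all the $\delta_i$ to vanish.

For the second part, let $\ell=\lfloor p^{1/s}/3\rfloor\ge2$ and $k=3\ell$, and put $f(u)=\sum_{i=1}^sk^{i-1}u_i$. Split $\{0,\dots,p-1\}$ into $n=\lceil p/\ell\rceil<p$ intervals of at most $\ell$ integers each. Two of the multiples $0,\sigma(z),\dots,n\sigma(z)$ fall in the same interval modulo $p$. So there is $\beta\in[n]$ such that $\beta\sigma(z)$ is congruent to an integer of absolute value less than $\ell$. Let $g(z)$ consist of such a $\beta$ and of the intervals containing $\beta z_1,\dots,\beta z_s$. The cost is $n^{s+1}=O(p^{s-1/s})$.

For $i\in[s]$, the residue $\beta(u_i-v_i)$ is congruent to an integer $\delta_i$ with $|\delta_i|<k$. The integer $\sum_ik^{i-1}\delta_i$ is divisible by $p$ and has absolute value less than $k^s\le p$, so it is zero. Reducing modulo $k$ repeatedly gives $\delta_1=\dots=\delta_s=0$. Since $\beta$ is invertible modulo $p$, we get $u_i=v_i$.
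\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
The second inequality in~\eqref{eq:B} follows from Lemma~\ref{lem:alarm} and the first part of Lemma~\ref{lem:schemes}. It remains to show that $\Delta=O(q^{s-1/s})$ for arbitrary $q$.

By a theorem of Iwaniec~\cite{Iwa}, there is an absolute constant $c$ such that, for $y\ge2$, every interval of length $cy^2$ contains an integer with no prime factor up to $y$. Take $y=q^{1/5}$. For large $q$ we obtain an integer $q'$ with $q-cq^{2/5}\le q'\le q$ that is a product of at most four primes, not necessarily distinct, each larger than $q^{1/5}$. The product of the corresponding cyclic groups has order $q'$ and an alarm scheme of cost at most $c_s^4\,q^{s-1/s}$. Lemma~\ref{lem:alarm} gives
\[
\Delta\le q^s-(q')^s+c_s^4\,q^{s-1/s}=O(q^{s-3/5})+O(q^{s-1/s})=O(q^{s-1/s}).\qedhere
\]
\end{proof}

\section{Networks with Three Levels or Several Terminals}
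\label{sec:beyond}

In this section we show that both hypotheses on the network in Theorem~\ref{thm:main} are needed. Cut-set bounds that stay loose over large alphabets are known in related adversarial models~\cite{KHEA,KTT}. Here this happens just outside the class of simple 2-level networks, with a single error on $\mU_S$.

Let $\mK$ be the following network, which is a simple 3-level network in the sense of~\cite{BKR}. Its first layer has one node for each of the six edges of the complete graph $K_4$, and each of these nodes receives one edge from $S$. Its second layer has one node for each of the four vertices of $K_4$, and each of these nodes sends one edge to $T$. The two layers are joined according to incidence in $K_4$.

Let $\mK'$ be the 2-level network with intermediate nodes $V_1,\dots,V_4$, each receiving three edges from $S$, and with three terminals. The terminal $T$ receives one edge from every $V_i$. The terminal $T'$ receives three edges from each of $V_1,V_2$, and $T''$ receives three edges from each of $V_3,V_4$.

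\begin{theorem}\label{thm:gap}
Let $\mN\in\{\mK,\mK'\}$. Then $\kappa(\mN,\mU_S,1)=4$, while for every alphabet $\mA$ we have
\[
\CC_1(\mN,\mA,\mU_S,1)\le4-\frac4{21}.
\]
\end{theorem}

\begin{proof}
By Hall's theorem, any four edges of $K_4$ can be matched to distinct endpoints. So the min-cut of $\mK$ is still $4$ after deleting two edges of $\mU_S$. For $\mK'$, apply~\eqref{eq:kappa} to each terminal.

Let $\mC$ be unambiguous, with $\log_q|\mC|=4-\epsilon$. Let $\xi$ be a uniformly random codeword, and let $\mathrm H$ denote entropy in base $q$. For $x\in\mC$, let $\Omega(x)\subseteq\mA^4$ be the set of vectors that $T$ can receive when $x$ is sent. These sets are disjoint, so Jensen's inequality gives
\begin{equation}\label{eq:fan}
\mathbb E\log_q|\Omega(\xi)|\le\log_q\big(q^4/|\mC|\big)=\epsilon.
\end{equation}

Let $\eta$ be the error-free symbol on one of the four edges into $T$. In both networks, $\eta=f(\xi_1,\xi_2,\xi_3)$ for three coordinates of $\xi$ and a function $f$ given by the network code. These three coordinates are among six that determine everything received by one of the terminals. Distinct codewords differ in at least three of those six coordinates, so any four of them determine $\xi$. Hence $\mathrm H(\xi_1,\xi_2,\xi_3)\ge3-\epsilon$.

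Given $\xi_1$ and $\xi_2$, the symbol $\eta$ lies in the set $f(\xi_1,\xi_2,\mA)$. This set has at most $|\Omega(\xi)|$ elements, since the adversary can change $\xi_3$ at will. By~\eqref{eq:fan} we get $\mathrm H(\eta\mid\xi_1,\xi_2)\le\epsilon$, and so $\mathrm H(\xi_1,\xi_2\mid\eta)\le2+\epsilon-\mathrm H(\eta)$. The same holds for the other two pairs. Han's inequality~\cite{Han}, conditioned on $\eta$, is the middle step in
\[
2\big(3-\epsilon-\mathrm H(\eta)\big)\le2\,\mathrm H(\xi_1,\xi_2,\xi_3\mid\eta)\le\sum_{i<j}\mathrm H(\xi_i,\xi_j\mid\eta)\le3\big(2+\epsilon-\mathrm H(\eta)\big).
\]
Thus $\mathrm H(\eta)\le5\epsilon$. The four error-free symbols at $T$ determine $\xi$, so $4-\epsilon\le20\epsilon$.
\end{proof}

\begin{remark}
In~\cite[Theorem~4.8]{BKR}, the capacity of a simple 3-level network $\mN_3$ is bounded by that of the 2-level network $\mN_2$ obtained by contracting its middle edges. Every cut of $\mN_2$ is a cut of $\mN_3$, so $\kappa(\mN_2,\mU_S,t)\ge\kappa(\mN_3,\mU_S,t)$. By Theorem~\ref{thm:main}, this reduction can improve on the Singleton value of $\mN_3$ by at most $O(1/\log q)$. In particular, it cannot give Theorem~\ref{thm:gap}.
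\end{remark}

Outside the 2-level setting the capacity can also \textit{exceed} the Singleton value. The cause is feedback across a cut, whose role was identified in~\cite{KHEA}.

\begin{example}\label{ex:feedback}
Consider the network with edges $e_1,e_2$ from $S$ to $V_1$, edges $e_3,e_4$ from $S$ to $V_2$, an edge $e_5$ from $V_1$ to $V_2$, edges $e_6,e_7$ from $V_1$ to $T$, and an edge $e_8$ from $V_2$ to $T$. Let $\mU=\{e_1,e_2\}$ and $t=1$. The cut $\mE'=\{e_1,e_2,e_8\}$ shows that $\kappa\le1$.

Let the source send $(x,x,x,y)$, where $x\in\mA$ and $y$ lies in a set of size $\lfloor q/2\rfloor$. The node $V_1$ forwards its two symbols to $T$ and copies the first one to $V_2$. The node $V_2$ sends $y$ together with one bit, which says whether that symbol equals $x$. The terminal then knows a correct copy of $x$. Hence $M\ge q\lfloor q/2\rfloor$, which exceeds $q$ for $q\ge4$.

So the Generalized Network Singleton Bound does not hold for arbitrary cuts, as it is stated in~\cite[Theorem~2.21]{BKR}. The same goes for the Double-Cut-Set Bound~\cite[Theorem~7.6]{BKR}, which gives $M\le q$ when both cuts equal $\mE'$. The proof of Proposition~\ref{prop:singleton} does apply, in any network, to a cut none of whose edges lies downstream of another.
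\end{example}

\section{Conclusions and Open Problems}
\label{sec:open}

We determined the optimal code size of every simple 2-level network up to a constant factor, for every choice of vulnerable edges. On this class, restricting the adversary costs at most $O(1/\log q)$ with respect to the Singleton Bound, whereas one more level or more terminals can cost a constant. The following questions remain open.

\begin{enumerate}
\item Does $M(\mN,q,\mU,t)/q^\kappa$ converge for every simple 2-level network, and what is the limit? The constant $\gamma$ in our proof is very large, and Theorem~\ref{thm:main} gives no information for small alphabets.
\item We have no exact formula for $\mathfrak A_t$ with $t\ge3$, or for $\mathfrak B_s$ with $s\ge2$. For Family~B, is $\Delta=(1+o(1))\,q^{s-1/s}$ along all alphabet sizes?
\item What is the capacity of a simple 3-level network over large alphabets? We do not know the answer even for $\mK$.
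\end{enumerate}

\end{document}
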